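\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\de{\delta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\Om{\Omega}
\def\pa{\partial}
\def\vs{\varsigma}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{The Sharp Range of Smooth Self-Similar Collapse\\ for Non-Isentropic Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all adiabatic exponents $\ga>\frac43$, and all similarity exponents, for which the non-isentropic Euler--Poisson system has a smooth, spherically symmetric, self-similar collapsing solution. The values $\ga_m=\frac43+\frac1{2m}$ divide the range of $\ga$ into bands, and the answer alternates from one band to the next. In $(\ga_{N+1},\ga_N)$ with $N$ odd, there is a real-analytic supersonic collapse for every even order of vanishing $n\ge4$ of the central pressure. In the other bands there is no smooth solution, supersonic or not, unless $\frac{3(n-2)}{2(3\ga-4)}$ is an even integer, in which case there is a one-parameter family. At the values $\ga_m$ there is none. This extends a theorem of Alexander, Had\v{z}i\'c and Schrecker, who treated $N=1$, $n=4$, and it covers the diatomic exponent $\ga=\frac75$. The main step is to show that the Taylor polynomial of degree $N$ in a Lagrangian variable is a global barrier. The proof uses no computer assistance.
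\end{abstract}

\tableofcontents

\section{Introduction}

We consider an ideal gas with adiabatic exponent $\ga$ moving under its own gravity. As long as the flow is smooth, the density $\varrho$, velocity $\boldsymbol u$, pressure $P$ and potential $\varphi$ obey the non-isentropic Euler--Poisson system
\begin{equation}\label{E:EP}
\begin{aligned}
\pa_t\varrho+\nabla\cdot(\varrho\boldsymbol u)&=0, &\qquad \varrho(\pa_t+\boldsymbol u\cdot\nabla)\boldsymbol u+\nabla P+\varrho\nabla\varphi&=0,\\
(\pa_t+\boldsymbol u\cdot\nabla)(P\varrho^{-\ga})&=0, & \Delta\varphi&=4\pi\varrho.
\end{aligned}
\end{equation}
We ask for which $\ga$ a smooth solution can collapse self-similarly to a point.

For constant entropy the question goes back to the numerical work of Larson~\cite{Larson}, Penston~\cite{Penston}, Hunter~\cite{Hunter} and Yahil~\cite{Yahil}. Smooth self-similar solutions were constructed by Guo, Had\v{z}i\'c and Jang~\cite{GHJ} for $\ga=1$, and by the same authors with Schrecker~\cite{GHJS} for $1<\ga<\frac43$. Sandine~\cite{Sandine1,Sandine2} constructed solutions of Hunter type for $1\le\ga<\frac65$. At $\ga=\frac43$ one has the homologous collapse of Goldreich and Weber~\cite{GW}.

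Variable entropy makes collapse possible for $\ga>\frac43$ as well. This regime was studied numerically by Lou and Shi~\cite{LouShi}. The work closest to the present one is that of Alexander, Had\v{z}i\'c and Schrecker~\cite{AHS}. They showed that smoothness forces the pressure to vanish at the centre to an even order $n\ge4$, and that the Taylor recurrence at the centre degenerates at the values
\begin{equation*}
\ga_m:=\frac43+\frac1{2m},\qquad m=1,2,\dots.
\end{equation*}
Their main theorem gives a global analytic supersonic solution for $n=4$ and $\ga\in(\ga_2,\ga_1)=(\frac{19}{12},\frac{11}6)$. Their argument also covers $n=6$ when $\frac{16}9<\ga<\frac{11}6$, and they expected the restriction on $n$ to be technical. The other bands were left open. Since then, Chen, Shkoller and Vicol~\cite{CSV} have constructed smooth implosions with vanishing central pressure for the Euler equations without gravity, and Shamaoon~\cite{Shamaoon} has studied the symmetries and local series solutions of~\eqref{E:EP} in mass coordinates. We know of no extension of the range obtained in~\cite{AHS}.

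In this paper we settle the existence question for all $\ga>\frac43$. The class of solutions is made precise in Definition~\ref{D:Profile}.

\begin{theorem}[Main Theorem: Informal statement]\label{T:Informal}
Let $\ga>\frac43$. The system~\eqref{E:EP} has a smooth, spherically symmetric, self-similar collapsing solution on $(-\infty,0)\times\mathbb R^3$ if and only if either
\begin{equation*}
\ga\in\bigcup_{j\ge1}(\ga_{2j},\ga_{2j-1})=\Big(\frac{19}{12},\frac{11}6\Big)\cup\Big(\frac{35}{24},\frac32\Big)\cup\Big(\frac{17}{12},\frac{43}{30}\Big)\cup\Big(\frac{67}{48},\frac{59}{42}\Big)\cup\cdots,
\end{equation*}
or $\ga$ is rational and different from every $\ga_m$. Whenever such a solution exists, there is one that is real-analytic and supersonic, with radially decreasing density.
\end{theorem}

\begin{remark}
The diatomic exponent $\frac75$ lies in the fourth interval above. For $\ga=\frac53$ and $\ga=\frac75$ we obtain a solution for every even $n\ge4$. For $\ga=2$ there are solutions exactly when $n=10,18,26,\dots$, and for $\ga=\frac32$ there are none.
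\end{remark}

\subsection{The Self-Similar Reduction}

Throughout, $\ga>\frac43$. For $t<0$ and $\boldsymbol x\in\mathbb R^3$ we make the ansatz
\begin{equation}\label{E:Ansatz}
\varrho=\frac{\rho(y)}{t^2},\qquad \boldsymbol u=\big(w(y)-\de\big)\frac{\boldsymbol x}{-t},\qquad P=(-t)^{2\de-4}p(y),\qquad y=\frac{|\boldsymbol x|}{(-t)^\de},
\end{equation}
with a radial potential and a mass-supercritical similarity exponent $\de>\frac23$. We use the parameters
\begin{equation}\label{E:Par}
\theta:=2\ga-\frac83,\qquad w_0:=\de-\frac23,\qquad n:=2+\frac\theta{w_0},\qquad \eta:=\frac3{n-2}=\frac{3w_0}\theta .
\end{equation}
For fixed $\ga$, choosing $\de$ is the same as choosing $n>2$. This $n$ is the one used in~\cite{AHS}. The scaling index and the relative velocity of that paper are $\alpha=nw_0/\de$ and $\omega=(2-\ga)w/\de$.

\begin{definition}[Profiles]\label{D:Profile}
A \emph{profile} is a triple $(\rho,w,p)\in C^1([0,\infty))$, with $\rho>0$ on $[0,\infty)$ and $p>0$ on $(0,\infty)$, for which~\eqref{E:Ansatz} solves~\eqref{E:EP} for $\boldsymbol x\ne0$. It is \emph{smooth} (or $C^k$, or analytic) if $\rho,w,p$ have this regularity as radial functions on $\mathbb R^3$. It is \emph{supersonic} if $\ga p/\rho<y^2w^2$ for all $y>0$.
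\end{definition}

No condition is imposed at infinity. If $(\rho,w,p)$ is a profile, then so is $(\rho(\la y),w(\la y),\la^{-2}p(\la y))$ for every $\la>0$, and we refer to this as \emph{scaling}. Set
\begin{equation*}
\Om:=w-w_0,\quad V:=\de-w=\frac23-\Om,\quad \mu:=\frac{4\pi}{y^3}\int_0^y\rho(z)z^2\,dz,\quad Q:=\frac p{y^2\rho w},\quad S:=\frac{\ga Q}w .
\end{equation*}
The flow is supersonic where $S<1$. Inserting~\eqref{E:Ansatz} into~\eqref{E:EP} gives
\begin{equation}\label{E:Profile}
(y^3\rho w)'=3w_0y^2\rho,\qquad yww'+\frac{p'}{y\rho}=V(1-V)-\mu,\qquad yw\,(p\rho^{-\ga})'=nw_0\,p\rho^{-\ga}.
\end{equation}
If we allowed $0<\de\le\frac23$, the first equation would give $w\le0$, and the velocity would blow up at every radius as $t\to0^-$. The restriction $\de>\frac23$ therefore loses no point singularities.

The next lemma is an autonomous form of the reduction and the selection principle of~\cite{AHS}.

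\begin{lemma}\label{L:Auto}
Every profile has $w>0$. In the variable $\sigma$ defined by $d\sigma=dy/(yw)$, it satisfies
\begin{equation}\label{E:Auto}
(1-S)\dot w=V(1-V)-\mu-QE_1,\qquad \dot\mu=-3\Om\mu,\qquad \frac{d}{d\sigma}(Qw^\ga)=E_2\,Qw^\ga,
\end{equation}
where
\begin{equation}\label{E:E12}
\begin{aligned}
E_1&:=nw_0-3\ga\Om=3\ga V-(4-2\de),\\
E_2&:=\theta-(3\ga-1)\Om=\tfrac32\theta V-3\Om=(3\ga-1)V-2.
\end{aligned}
\end{equation}
As $y\to0$, we have $\sigma\to-\infty$ and $(w,\mu,Q)\to P_0:=(w_0,\frac29,0)$. If the profile is smooth, then $n$ is an even integer, so that $n\ge4$.
\end{lemma}

\begin{proof}
The first equation of~\eqref{E:Profile} integrates to $\mu=4\pi\rho w/(3w_0)$. Hence $w>0$, $w(0)=w_0$, $\dot\mu=-3\Om\mu$ and
\begin{equation}\label{E:rhodot}
\dot\rho/\rho=-3\Om-\dot w/w .
\end{equation}
The third equation gives $\dot p/p=E_1-\ga\dot w/w$. Since $p'/(y\rho)=Q\dot p/p$, we obtain~\eqref{E:Auto}. The third equation also integrates to $p=C\rho^\ga(y^3\mu)^{n/3}$ with $C>0$. As $n>2$, both $Q$ and $p'/y$ tend to zero at the origin, and the second equation gives $\mu(0)=\frac29$. Finally, $p/y^n$ has a positive limit at $y=0$, so $p$ can be smooth on $\mathbb R^3$ only if $n$ is even.
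\end{proof}

From now on $n\ge4$ is even. In particular $0<\eta\le\frac32$ and $w_0\le\frac\theta2$.

\subsection{Lagrangian Variables}

The sign structure that we use appears when the unknown is the volume $v$ enclosed by a fluid shell, measured relative to homogeneous free fall. Define
\begin{equation*}
v:=\frac2{9\mu},\qquad a:=\frac{v-1}\eta,\qquad A:=\frac\Om{w_0},\qquad b:=Av,\qquad q:=\frac{\theta Q}{\eta\mu},\qquad x:=qv^{\theta/2}(1+A)^\ga,
\end{equation*}
and let $D:=x\frac d{dx}$. We regard the following as functions of $(x,a,b)$ on the set where $v>0$ and $A>-1$:
\begin{equation}\label{E:Functions}
\begin{gathered}
v=1+\eta a,\qquad A=\frac bv,\qquad q=xv^{-\theta/2}(1+A)^{-\ga},\qquad c:=b-\frac a3,\\
Y:=\frac32\theta^2b+q,\qquad H:=\eta\theta^2Ab-\frac23\eta(1-2A)q .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:Lag}
Along solutions of~\eqref{E:Auto} we have $\dot x=\theta x$. For $w,\mu,Q>0$, the system~\eqref{E:Auto} is equivalent to this relation together with
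\begin{equation}\label{E:Lag}
Da=b,\qquad DY=a+\frac\theta2b+H .
\end{equation}
The second equation may also be written as
\begin{equation}\label{E:LagAlt}
D\Big(\frac Yv\Big)=\frac av+\frac\theta2A-\frac{\eta\theta^2}2A^2-\frac\eta3(2-A)\frac qv .
\end{equation}
The function $Y$ is convex in $b$, and $\pa_bY=\frac32\theta^2(1-S)$. After a scaling, every profile satisfies
\begin{equation}\label{E:xy}
x=s^{n-2},\qquad s:=yv^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot v=3\Om v$, so $\dot x/x=E_2+3\Om+\frac32\theta\Om=\theta$ and $Da=3\Om v/(\eta\theta)=b$. Since $E_1-E_2=2w_0-\Om$, the first equation of~\eqref{E:Auto} reads
\begin{equation*}
\dot\Om+\dot Q=\Big(\frac29-\mu\Big)+\frac13\Om-\Om^2-(2w_0-\Om)Q .
\end{equation*}
Substituting $\Om=\frac{\eta\theta}3A$, $Q=\frac{2\eta}{9\theta}\frac qv$ and $\Om+Q=\frac{2\eta}{9\theta}\frac Yv$ gives~\eqref{E:LagAlt}. Then $DY=vD(Y/v)+\eta AY$ gives~\eqref{E:Lag}. These steps are reversible. The claims about $Y$ follow by differentiation. Lastly, $\dot s/s=w-\Om=w_0$, so $x/s^{n-2}$ is constant.
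\end{proof}

Conversely, a solution of~\eqref{E:Lag} determines a solution of~\eqref{E:Profile} through~\eqref{E:xy} and
\begin{equation}\label{E:Recover}
w=w_0(1+A),\qquad \rho=\frac1{6\pi v(1+A)},\qquad p=y^2\rho wQ .
\end{equation}

\subsection{Main Theorem and Methodology}

Put $\ga_0:=\infty$ and $I_N:=(\ga_{N+1},\ga_N)$ for $N\ge0$. Thus $\ga\in I_N$ means $N<1/\theta<N+1$, and $\ga=\ga_m$ means $\theta=1/m$. Let
\begin{equation*}
\ell:=\frac1{w_0}=\frac{3(n-2)}{2(3\ga-4)} .
\end{equation*}

\begin{theorem}[Main Theorem]\label{T:Main}
Let $\ga>\frac43$ and let $n\ge4$ be even.
\begin{enumerate}[(i)]
\item If $\ga\in I_N$ with $N$ odd, there is an analytic supersonic profile. If in addition $\ell\notin2\mathbb Z$, it is the only smooth profile up to scaling.
\item If $\ga\in I_N$ with $N\ge0$ even and $\ell\notin2\mathbb Z$, there is no smooth profile, supersonic or not.
\item If $\ga\in I_N$ for some $N\ge0$ and $\ell\in2\mathbb Z$, there is a one-parameter family of analytic supersonic profiles, no two of which are related by scaling.
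\item If $\ga=\ga_m$ for some $m\ge1$, there is no smooth profile, even locally near $y=0$.
\end{enumerate}
The profiles constructed in \textup{(i)} and \textup{(iii)} satisfy
\begin{equation}\label{E:Mono}
\rho'(y)<0<w'(y),\qquad w_0<w(y)<\de\qquad\text{for all }y>0,
\end{equation}
and, for some $\rho_\infty>0$,
\begin{equation}\label{E:Asymp}
\rho(y)=\rho_\infty y^{-2/\de}+O(y^{-3/\de}),\qquad w(y)=\de+O(y^{-1/\de})\qquad\text{as }y\to\infty .
\end{equation}
\end{theorem}

The existence statement in (i) with $N=1$ and $n=4$, together with~\eqref{E:Mono} and~\eqref{E:Asymp}, is the main theorem of~\cite{AHS}. The obstructions in (ii) and (iv) disappear if only finitely many derivatives are required.

\begin{theorem}[Finite regularity]\label{T:Ck}
For every $\ga>\frac43$, every integer $k\ge1$ and every even $n$ so large that $\ell>k$, there is a $C^k$ supersonic profile satisfying~\eqref{E:Asymp}.
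\end{theorem}

\begin{remark}
Parts (ii) and (iv) concern exactly self-similar solutions and do not exclude other kinds of collapse. In (iii) we do not determine the full extent of the family. We do not study stability.
\end{remark}

The proof starts from the equilibrium $P_0$, which has two unstable eigenvalues, $\theta$ and $1$. The first belongs to the pressure and produces powers of $y^{n-2}$. The second is already present for dust and produces the power $y^\ell$. Unless $\ell$ is an even integer, smoothness switches off the second mode and leaves a single candidate, which is a power series in $x$.

For $\ga\in I_N$, the first $N$ coefficients of this series alternate in sign and the next one breaks the pattern. In Section~\ref{S:Local} we prove that, up to degree $N$, every Taylor polynomial of even degree lies below every Taylor polynomial of odd degree on the whole half-line $x>0$. In Section~\ref{SS:Barrier} we transfer this ordering to the nonlinear terms of~\eqref{E:Lag}, using the classical notion of an enveloping series~\cite[Part~I, Ch.~4]{PS}. It follows that the Taylor polynomial of degree $N$ is a barrier, with no smallness condition on $x$. For odd $N$ it keeps the solution away from the sonic set. For even $N$ it pushes the solution into a region that no profile can enter. The families in (iii) and Theorem~\ref{T:Ck} come from perturbing the explicit self-similar collapse of dust.

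Several of these ideas have precedents. The parity of a resonance index decides on which side a smooth solution leaves a node in the work of Merle, Rapha\"el, Rodnianski and Szeftel~\cite{MRRS}, and in that of Buckmaster, Cao-Labora and G\'omez-Serrano~\cite{BCG}, who use modified Taylor polynomials as local barriers. Kristiansen and Szmolyan~\cite{KS} study this mechanism for unfoldings of planar saddle-nodes. Those arguments work near a resonance or for large index, whereas here we need every point of every band. Cold collapse goes back to~\cite{Penston}, and pressure is treated as a perturbation of dust in~\cite{GHJdust}. The barrier in Proposition~\ref{P:Mono} is modelled on a pressure bound in~\cite{AHS}.

\section{Local Theory}\label{S:Local}

We first describe all orbits that leave $P_0$ and decide which of them are smooth.

\begin{theorem}[Local classification]\label{T:Local}
The local unstable manifold $\mathcal W$ of $P_0$ is analytic and two-dimensional. It has analytic coordinates $(x,\zeta)$, with $x$ as above, in which $a=\mathcal A(x,\zeta)$ with $\pa_\zeta\mathcal A(0,0)=1$, and the following hold.
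\begin{enumerate}[(a)]
\item If $1/\theta\notin\mathbb Z$, then $\dot\zeta=\zeta$, so the orbits with $x>0$ are $\zeta=\la x^{1/\theta}$, $\la\in\mathbb R$. Such an orbit gives a solution that is smooth at the origin if and only if $\la=0$ or $\ell\in2\mathbb Z$. The solution is then analytic there.
\item If $1/\theta=m\in\mathbb Z$, then $\dot\zeta=\zeta+\chi x^m$ with $\chi\ne0$, and no orbit with $x>0$ gives a solution that is smooth at the origin.
\end{enumerate}
In both cases, every orbit with $x>0$ gives a solution that is $C^k$ near the origin for all integers $1\le k<\ell$.
\end{theorem}

In case (a) we call $a=\mathcal A(x,0)$ the \emph{principal solution}. We derive the recurrence for its coefficients in Section~\ref{SS:Taylor}, estimate them in Section~\ref{SS:Est}, and prove Theorem~\ref{T:Local} in Section~\ref{SS:LocalProof}.

\subsection{Taylor Coefficients}\label{SS:Taylor}

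We write $[\Phi]_k$ for the coefficient of degree $k$ of a power series $\Phi$. Consider a formal solution $a=\sum_{k\ge1}(-1)^{k-1}a_kx^k$ of~\eqref{E:Lag}, and put
\begin{gather*}
b_k:=ka_k,\qquad c_k:=\Big(k-\frac13\Big)a_k,\qquad d_k:=(1-k\theta)\Big(1+\frac32k\theta\Big),\\
\hat a:=\sum_{k\ge1}a_kz^k,\qquad \hat b:=\sum_{k\ge1}b_kz^k,\qquad \hat A:=\frac{\hat b}{1-\eta\hat a},\qquad G:=(1-\eta\hat a)^{-\theta/2}(1-\hat A)^{-\ga}.
\end{gather*}

\begin{lemma}\label{L:Rec}
We have $d_1a_1=1+\frac23\eta$ and, for $k\ge1$,
\begin{equation}\label{E:Rec}
d_{k+1}a_{k+1}=\Big(k+1+\frac23\eta\Big)[G]_k+\frac43\eta[\hat AG]_k+\eta\theta^2[\hat A\hat b]_{k+1}.
\end{equation}
If $\ga\in I_N$, then $a_1,\dots,a_N>0$ and $a_{N+1}<0$. If $\ga=\ga_m$, there is no formal solution.
\end{lemma}

\begin{proof}
Equation~\eqref{E:Lag} says that $(1-\theta D)(1+\frac32\theta D)a=Dq-H$. Under the substitution $x=-z$, the series $a,b,A,q$ become $-\hat a,-\hat b,-\hat A,-zG$. Comparing coefficients gives the recurrence. The right side of~\eqref{E:Rec} is a non-zero polynomial in $a_1,\dots,a_k$ with non-negative coefficients, and $d_k$ has the sign of $1-k\theta$. The sign claims follow by induction. If $\theta=1/m$, the equation for $a_m$ has zero on the left and a positive number on the right.
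\end{proof}

\subsection{Estimates on Taylor Coefficients}\label{SS:Est}

Let $\ga\in I_N$ with $N\ge2$. For $1\le k\le N-1$ define
\begin{equation*}
r_k:=\frac{b_{k+1}}{b_k},\qquad L_k:=\ga\Big(k+1+\frac23\eta\Big)+\frac43\eta,\qquad \ka_k:=\frac{(k+1)L_k}{d_{k+1}},\qquad B_k:=\frac{r_k}{\ka_k}=\frac{d_{k+1}a_{k+1}}{L_kb_k}.
\end{equation*}
All indices of $r$, $\ka$ and $B$ below lie in this range. Since $[G]_k\ge\ga b_k$ and $[\hat AG]_k\ge b_k$, we have
\begin{equation}\label{E:Lower}
r_k\ge\ka_k .
\end{equation}
We need a matching upper bound, and we begin with the explicit numbers $\ka_k$.

\begin{lemma}\label{L:kappa}
We have
\begin{gather}
\frac{\ka_{k+j}}{\ka_k}\ge1+\frac{3j}{2(k+1)}\quad(j\ge0),\qquad \frac{\ka_k}{\ka_1}\ge\frac54(k-1),\qquad \frac\eta{L_k}\le\frac9{8(k+\frac72)},\label{E:kappa1}\\
\frac{b_1}{\ka_1}\le\frac15,\qquad \frac{b_1}{\ka_k}\le\frac{25}{16(k+1)(k+\frac72)}\quad(k\ge2).\label{E:kappa2}
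\end{gather}
\end{lemma}

\begin{proof}
The function $(1-\tau)(1+\frac32\tau)$ is concave, equals $1$ at $\tau=0$, and has maximum $\frac{25}{24}$. Hence $d_l\le\frac{25}{24}d_j$ for $j\le l\le N$. Also $d_{m+1}-d_m\le\frac\theta2-3m\theta^2\le\frac1{48m}$. This difference is positive only if $m\theta<\frac16$, and then $d_m\ge1$. So $d_{m+1}/d_m\le1+\frac1{48m}$ for $m\le N$.

Next, $L_k=\ga(k+C)$ with $1\le C\le\frac72$, so $L_k/L_j\ge(k+\frac72)/(j+\frac72)$ for $j\le k$. With $m=k+1\ge2$ we get
\begin{equation*}
\frac{(k+2)L_{k+1}}{(k+1)L_k}\ge\Big(1+\frac1m\Big)\Big(1+\frac1{m+\frac52}\Big)\ge1+\frac5{3m}\ge\Big(1+\frac3{2m}\Big)\Big(1+\frac1{48m}\Big).
\end{equation*}
This proves the first inequality of~\eqref{E:kappa1} for $j=1$, and the general case follows by induction on $j$. The second follows from
\begin{equation*}
\frac{\ka_k}{\ka_1}\ge\frac8{75}(k+1)\Big(k+\frac72\Big)\ge\frac54(k-1),
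\end{equation*}
where the difference of the last two expressions is a quadratic with negative discriminant.

Finally, $L_k\ge\frac43(k+1+\frac53\eta)$ and $\eta\le\frac32$. This gives the bound on $\eta/L_k$. It also shows that $(1+\frac23\eta)/L_k$ is at most $\frac38$ for $k=1$, and at most $\frac32(k+\frac72)^{-1}$ for $k\ge2$. Since $b_1=(1+\frac23\eta)/d_1$ and $d_{k+1}\le\frac{25}{24}d_1$, we obtain~\eqref{E:kappa2}.
\end{proof}

\begin{proposition}\label{P:Ratio}
Let $N\ge3$. Then $B_1\le\frac54$, and for $1\le k\le N-1$,
\begin{equation}\label{E:Bk}
B_k\le\min\Big\{\frac52,\ 1+\frac7{k+1}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Here $\theta<\frac13$, so $\ga<\frac32$, $d_1\ge1$ and $b_1\le2$. By~\eqref{E:Rec} and~\eqref{E:kappa1},
\begin{equation*}
B_1\le1+\frac{\eta\theta}{2\ga}+\frac{\eta\theta^2b_1}{L_1}\le1+\frac3{16}+\frac1{18}<\frac54 .
\end{equation*}
Now let $2\le k\le N-1$, and assume~\eqref{E:Bk} for all smaller indices.

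\medskip\noindent\emph{Step 1: Quadratic terms.} We claim that
\begin{equation}\label{E:Conv}
[\hat b^2]_{m+1}\le\min\{m,4\}\,b_1b_m,\qquad 1\le m\le k .
\end{equation}
The left side equals $b_1b_m\sum_{i=1}^m\pi_i$, where
\begin{equation*}
\pi_i:=\frac{b_ib_{m+1-i}}{b_1b_m}=\prod_{j=1}^{i-1}\frac{r_j}{r_{m-j}},\qquad \pi_i=\pi_{m+1-i},\qquad \pi_1=1 .
\end{equation*}
For $m\ge3$ we have $\pi_2\le\frac54\ka_1/\ka_{m-1}\le\frac1{m-2}$. This settles $m\le4$. For $m\ge5$ it suffices to prove that $\pi_i\le2\pi_2$ when $3\le i\le\frac{m+1}2$.

By~\eqref{E:Lower} and~\eqref{E:kappa1}, $r_j/r_{j+h}\le B_j\big(1+\frac{3h}{2(j+1)}\big)^{-1}$. By~\eqref{E:Bk}, this is at most $2$ if $h\ge1$, at most $\frac75$ if $h\ge3$, and at most $1$ if $h\ge5$. The quotient $\pi_i/\pi_2$ is the product of these ratios over $2\le j\le i-1$, with gaps $h=m-2j\ge1$. Its first factor is also at most $\frac5{m-2}$. For $m=5,6$ there is only one factor. For $m=7,8$ there are at most two, and the first is at most $1$. For $m\ge9$ the product is at most $\frac57\cdot\frac75\cdot2$, because consecutive gaps differ by $2$. This proves~\eqref{E:Conv}.

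\medskip\noindent\emph{Step 2: Higher powers.} From~\eqref{E:Conv},~\eqref{E:Lower} and~\eqref{E:kappa2},
\begin{equation}\label{E:beta}
\beta_m:=\frac{[\hat b^2]_m}{b_m}\le\min\{m-1,4\}\frac{b_1}{\ka_{m-1}}\le\min\Big\{\frac15,\frac1{m+1}\Big\},\qquad 2\le m\le k+1 .
\end{equation}
Indeed, the middle expression is at most $\frac15,\frac{25}{132},\frac{75}{416}$ for $m=2,3,4$, and at most $\frac{25}{4m^2+10m}\le\frac1{m+1}$ for $m\ge5$. For the same $m$, using~\eqref{E:Conv} again,
\begin{equation*}
[\hat b^3]_m=\sum_{i=1}^{m-2}b_i\beta_{m-i}b_{m-i}\le\frac15\big([\hat b^2]_m-b_1b_{m-1}\big)\le\frac3{20}[\hat b^2]_m .
\end{equation*}
Multiplying repeatedly by $\hat b$, we obtain
\begin{equation}\label{E:Powers}
[\hat b^j]_m\le\Big(\frac3{20}\Big)^{j-2}[\hat b^2]_m,\qquad j\ge2,\quad m\le k+1 .
\end{equation}

\medskip\noindent\emph{Step 3: Closing the induction.} Expand $G$, $\hat AG$ and $\hat A\hat b$ in powers of $\hat a$ and $\hat b$. The coefficients are non-negative and non-decreasing in $\eta,\theta,\ga$. In the terms of degree at least two, we replace $\hat a$ by $\hat b$ and $(\eta,\theta,\ga)$ by $(\frac32,\frac13,\frac32)$. Up to order $z^{k+1}$, these terms are thereby majorised by the terms of degree at least two of $g(\hat b)$, $f(\hat b)g(\hat b)$ and $\hat bf(\hat b)$, where
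\begin{equation*}
f(\tau):=\frac\tau{1-\frac32\tau},\qquad g(\tau):=\Big(1-\frac32\tau\Big)^{-1/6}\big(1-f(\tau)\big)^{-3/2}=1+\frac74\tau+\cdots .
\end{equation*}
At $\tau=\frac3{20}$ we have $f=\frac6{31}$ and $g=(\frac{40}{31})^{1/6}(\frac{31}{25})^{3/2}<1.044\cdot1.381<1.442$. Therefore
\begin{equation*}
\frac{g-1-\frac74\tau}{\tau^2}<8\le6\ga,\qquad \frac{fg-\tau}{\tau^2}<6,\qquad \frac f\tau<\frac43 .
\end{equation*}
Restoring the linear terms and using~\eqref{E:Powers} and~\eqref{E:Conv}, we find
\begin{equation*}
[G]_k\le\Big(\ga+\frac{\eta\theta}{2k}+6\ga\beta_k\Big)b_k,\qquad [\hat AG]_k\le(1+6\beta_k)b_k,\qquad [\hat A\hat b]_{k+1}\le\frac83kb_k .
\end{equation*}
Insert these bounds into~\eqref{E:Rec}. Since $\theta<\frac1{k+1}$, the last bound of~\eqref{E:kappa1} gives
\begin{equation*}
B_k\le1+6\beta_k+\frac1{k+1}\bigg(\frac9{16k}+\frac{3k}{(k+1)(k+\frac72)}\bigg)\le1+6\beta_k+\frac2{3(k+1)} .
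\end{equation*}
With~\eqref{E:beta}, this proves~\eqref{E:Bk}.
\end{proof}

For any function $\Phi$ of $(x,a,b)$, such as those in~\eqref{E:Functions}, let $T_j\Phi$ be the Taylor polynomial of degree $j$ at $x=0$ of $\Phi$ along the principal solution. The estimates above serve to order these polynomials.

\begin{corollary}\label{C:Order}
Let $\ga\in I_N$ with $N\ge1$, and let $J,K\in\{0,\dots,N\}$ with $J$ even and $K$ odd. Then $T_Jc\le T_Kc$ and $T_Ja\le T_Ka$ for all $x>0$.
\end{corollary}

\begin{proof}
Put $t_k:=c_kx^k$. The difference $T_Kc-T_Jc$ has the form $t_i-t_{i+1}+\dots+t_j$ with $1\le i\le j\le N$ and $j-i$ even. If $i=j$ there is nothing to prove, so we may assume $N\ge3$. The ratios
\begin{equation*}
\tilde r_k:=\frac{c_{k+1}}{c_k}=r_k\Big(1+\frac1{(k+1)(3k-1)}\Big)
\end{equation*}
satisfy $\tilde r_1/\ka_1\le\frac{25}{16}$ and $\tilde r_k/\ka_k\le B_k+\frac1{2(k+1)}$ for $k\ge2$. By~\eqref{E:Bk},
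\begin{equation*}
1\le\frac{\tilde r_k}{\ka_k}\le\min\Big\{2+\frac3{k+1},\ 1+\frac{15}{2(k+1)}\Big\}.
\end{equation*}
Hence~\eqref{E:kappa1} gives $\tilde r_k\le2\tilde r_{k+1}$, and $\tilde r_k\le\tilde r_l$ for $l\ge k+5$.

The first of these says that $t_k^2\le2t_{k-1}t_{k+1}$. It follows that $t_k\le t_{k-1}+\frac12t_{k+1}$ and $t_k\le\frac12t_{k-1}+t_{k+1}$, so the sums of length three and five are non-negative. If $j-i\ge6$, then $\tilde r_i\le\tilde r_{j-1}$, and so $t_{i+1}\le t_i$ or $t_{j-1}\le t_j$. We remove the corresponding pair of terms and conclude by induction on the length. The claim for $a$ follows from $T_ja(x)=\int_0^1T_jc(\tau x)\,\tau^{-4/3}\,d\tau$.
\end{proof}

\subsection{Proof of the Local Classification}\label{SS:LocalProof}

We use two classical facts; see~\cite[\S5 and \S7]{IY}. First, the local unstable manifold of a hyperbolic equilibrium of an analytic vector field is analytic. Second, by the Poincar\'e--Dulac theorem, a planar analytic vector field with eigenvalues $0<\la_1\le\la_2$ at an equilibrium is locally analytically conjugate to $\dot z_1=\la_1z_1$, $\dot z_2=\la_2z_2+\chi z_1^m$. Here the last term is present only if $m=\la_2/\la_1$ is an integer.

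\begin{proof}[Proof of Theorem~\ref{T:Local}]
Near $P_0$, the system~\eqref{E:Auto} is an analytic vector field. With $\tilde\mu=\mu-\frac29$, its linear part is
\begin{equation*}
\dot\Om=\tfrac13\Om-\tilde\mu-nw_0Q,\qquad \dot{\tilde\mu}=-\tfrac23\Om,\qquad \dot Q=\theta Q .
\end{equation*}
The eigenvalues are $-\frac23$ and $1$, with eigenvectors in $\{Q=0\}$, and $\theta$. So $\mathcal W$ is an analytic surface transverse to $\{Q=0\}$, and we put the flow on it into normal form.

The function $x$ is analytic, has non-zero differential on $\mathcal W$, and satisfies $\dot x=\theta x$. If $\theta\le1$, comparing homogeneous terms in this identity shows that $x$ is linear in the normal coordinates, and we may take $z_1=x$ and $\zeta=z_2$. If $\theta>1$, we take $\zeta=z_1$ and use $x$ in place of $z_2$. The eigenvector of the eigenvalue $1$ in $\{Q=0\}$ has $\tilde\mu\ne0$, so we can normalise $\pa_\zeta\mathcal A(0,0)=1$. If $\theta=1/m$ and $\chi=0$, then $\mathcal A(x,0)$ is a power series solution of~\eqref{E:Lag}, contrary to Lemma~\ref{L:Rec}. So $\chi\ne0$ in case (b).

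By~\eqref{E:xy}, along an orbit with $x>0$ we have $x=s^{n-2}$, and
\begin{equation*}
\zeta=\la s^\ell\quad\text{in case (a)},\qquad \zeta=s^\ell(\la+\chi\ell\log s)\quad\text{in case (b)}.
\end{equation*}
The quantities $w,\mu,Q$ are analytic functions of $(x,\zeta)$. As radial functions of $\boldsymbol s\in\mathbb R^3$, they are therefore $C^k$ for $k<\ell$. In case (a) they are analytic if $\la=0$ or $\ell\in2\mathbb Z$. The map $\boldsymbol s\mapsto\boldsymbol y=v^{1/3}\boldsymbol s$ is a local diffeomorphism of the same class, so by~\eqref{E:Recover} the functions $\rho,w,p$ have the same regularity.

Conversely, suppose that the solution is smooth. Then $v$ is a smooth even function of $y$, and hence of $s$. So is
\begin{equation*}
a-\mathcal A(s^{n-2},0)=\zeta\,(1+o(1)).
\end{equation*}
A smooth even function is either flat at $0$ or asymptotic to a non-zero multiple of an even power. This rules out case (b), and in case (a) it forces $\la=0$ or $\ell\in2\mathbb Z$.
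\end{proof}

\section{Global Existence and Non-Existence}

\subsection{The Taylor Polynomial as a Global Barrier}\label{SS:Barrier}

In this subsection $\ga\in I_N$ with $N\ge1$, so that $\theta<1$. We set
\begin{equation*}
\vs:=(-1)^{N-1},\qquad \Delta\Phi:=\vs(\Phi-T_N\Phi).
\end{equation*}
The aim is to propagate the inequalities $\Delta a>0$ and $\Delta c>0$. To do so, we compare the solution with a reference state that lies between the even and the odd Taylor polynomials. For $x>0$ let
\begin{equation*}
a_*:=\max_{\substack{0\le J\le N\\ J\text{ even}}}T_Ja,\qquad c_*:=\max_{\substack{0\le J\le N\\ J\text{ even}}}T_Jc,\qquad b_*:=c_*+\frac{a_*}3 ,
\end{equation*}
and let $A_*,q_*,H_*$ be the values of the functions~\eqref{E:Functions} at $(x,a_*,b_*)$.

\begin{lemma}\label{L:Env}
For all $x>0$ we have $0\le a_*\le\min\{a_1x,\frac25\}$ and $0\le A_*\le b_*\le\frac15$. Moreover
\begin{equation}\label{E:Env}
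\vs(T_Na-a_*)\ge0,\qquad \vs(T_Nc-c_*)\ge0,\qquad \vs(T_Nq-q_*)\ge0,\qquad \vs(H_*-T_NH)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By Corollary~\ref{C:Order}, for $\Phi=a,c$, and hence for $\Phi=b$,
\begin{equation}\label{E:Between}
T_J\Phi\le\Phi_*\le T_K\Phi\qquad\text{for $J\le N$ even and $K\le N$ odd}.
\end{equation}
This gives the first two inequalities of~\eqref{E:Env}, and $0\le a_*,b_*\le a_1x$. If $N=1$, then $a_*=b_*=0$. If $N\ge2$, then $c_{k+1}/c_k\ge\ka_1$ and $a_{k+1}/a_k\ge\frac12\ka_1$ for $k<N$, by~\eqref{E:Lower} and~\eqref{E:kappa1}. So $c_*=0$ when $\ka_1x\ge1$, and $a_*=0$ when $\ka_1x\ge2$. Since $a_1\le\frac15\ka_1$, we get $a_*\le\frac25$ and $b_*\le\max\{\frac15,\frac2{15}\}$.

It remains to treat $q$ and $H$. Fix $x>0$. Let $\mathcal E_m$ be the set of pairs $(\Phi,\phi)$, consisting of a power series and a real number, such that
\begin{equation*}
(-1)^j\big(T_j\Phi(x)-\phi\big)\ge0,\qquad 0\le j\le m .
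\end{equation*}
This is a convex cone, closed under coefficientwise limits, and it contains $(C,C)$ for every real constant $C$. Adding two consecutive inequalities shows that $(-1)^i[\Phi]_i\ge0$ for $1\le i\le m$. We use two further rules.

\emph{Products.} If $(\Phi,\phi),(\Psi,\psi)\in\mathcal E_m$ with $[\Phi]_0\ge0$ and $\psi\ge0$, then $(\Phi\Psi,\phi\psi)\in\mathcal E_m$. This follows from
\begin{equation*}
T_j(\Phi\Psi)-\phi\psi=(T_j\Phi-\phi)\psi+\sum_{i=0}^j[\Phi]_ix^i\,(T_{j-i}\Psi-\psi).
\end{equation*}

\emph{Negative powers.} If $(-\Phi,-\phi)\in\mathcal E_m$, $[\Phi]_0=0$ and $\nu>0$, then $((1+\Phi)^{-\nu},(1+\phi)^{-\nu})\in\mathcal E_m$. To see this, note that $\phi\ge0$, so all powers of $(\phi-\Phi,0)$ lie in $\mathcal E_m$. Now expand
\begin{equation*}
(1+\Phi)^{-\nu}=(1+\phi)^{-\nu}\Big(1-\frac{\phi-\Phi}{1+\phi}\Big)^{-\nu}
\end{equation*}
by the binomial series. Its coefficients are positive, and it converges coefficientwise because $\frac\phi{1+\phi}<1$.

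We pair the Taylor series of each function of $(x,a,b)$ with its value at $(x,a_*,b_*)$. By~\eqref{E:Between}, $-a$ and $-b$ lie in $\mathcal E_N$, and clearly so does $-x$. The two rules show in turn that
\begin{equation*}
v^{-1},\qquad v^{-\theta/2},\qquad -A,\qquad (1+A)^{-\ga},\qquad -q,\qquad -q(1-2A)
\end{equation*}
lie in $\mathcal E_N$. The last step uses $1-2A_*\ge0$. In addition, $A/x$ and $b/x$ lie in $\mathcal E_{N-1}$, with non-negative constant terms and values, and hence so does their product. Taking $j=N-2$ gives $(-1)^N(T_N(Ab)-A_*b_*)\ge0$; for $N=1$ this holds trivially. The last two inequalities of~\eqref{E:Env} follow.
\end{proof}

The next lemma is purely algebraic. In it, $(a,b)$ need not lie on a solution.

\begin{lemma}\label{L:Point}
Let $x>0$, and let $(a,b)$ satisfy $v>0$, $A>-1$, $\Delta a\ge0$ and $\Delta c\ge0$. Then
\begin{equation*}
\vs(a-a_*)\ge0,\qquad \vs(b-b_*)\ge0,\qquad \Delta q\le0 .
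\end{equation*}
Moreover, $\Delta H\ge0$ provided that
\begin{equation}\label{E:Side}
Y\ge-\tfrac73xv^{-\theta/2}.
\end{equation}
If $N$ is odd, then~\eqref{E:Side} holds automatically.
\end{lemma}

\begin{proof}
By~\eqref{E:Env}, $\vs(b-b_*)\ge\frac13\vs(a-a_*)\ge0$. Since
\begin{equation*}
v(A-A_*)=(b-b_*)-\eta A_*(a-a_*),\qquad \eta A_*\le\tfrac3{10}<\tfrac13,
\end{equation*}
we also have $\vs(A-A_*)\ge0$. As $q$ decreases in $v$ and in $A$, it follows that $\vs(q-q_*)\le0$, and so $\Delta q\le0$. If $N$ is odd, then $b\ge b_*\ge0$ and $Y>0$.

By~\eqref{E:Env}, it remains to show that $\vs(H-H_*)\ge0$. If $b\ge0$, this follows from $\vs(Ab-A_*b_*)\ge0$ and
\begin{equation*}
(1-2A)q-(1-2A_*)q_*=-2(A-A_*)q+(1-2A_*)(q-q_*).
\end{equation*}
If $b<0$, then $\vs=-1$. Put $q_0:=xv^{-\theta/2}$. Then $q_0\ge q_*$ because $a\le a_*$, and $q\ge(1+\ga|A|)q_0$ by convexity. Using $\frac32\theta^2|b|=q-Y$, then~\eqref{E:Side} and $1+\ga\ge\frac73$, we get
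\begin{equation*}
\frac{3}{2\eta}H=|A|(-Y-q)-q\le|A|\big(-Y-(1+\ga)q_0\big)-q_0\le-q_*\le\frac3{2\eta}H_* .\qedhere
\end{equation*}
\end{proof}

\begin{proposition}[Global barrier]\label{P:Barrier}
Let $(a,b)$ be a $C^1$ solution of~\eqref{E:Lag} on $(0,x_1]$ that agrees with the principal solution near $0$. If $N$ is even, assume~\eqref{E:Side} on $(0,x_1]$. Then $\Delta a>0$ and $\Delta c>0$ on $(0,x_1]$, and
\begin{equation*}
Z:=\tfrac32\theta^2\Delta c+\Delta q
\end{equation*}
is positive and increasing there.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Rec}, $\Delta a\sim|a_{N+1}|x^{N+1}$ and $\Delta c\sim|c_{N+1}|x^{N+1}$ as $x\to0$. Suppose that both are positive on $(0,x_2)$, where $x_2\le x_1$. Then $\Delta b=\Delta c+\frac13\Delta a>0$ there, and Lemma~\ref{L:Point} applies on $(0,x_2]$.

The equations~\eqref{E:Lag} are linear in $a,b,Y,H$, so they also hold for the Taylor polynomials of these four quantities. Since $Z=\Delta Y-\frac12\theta^2\Delta a$, we obtain on $(0,x_2)$
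\begin{equation*}
D\Delta a=\Delta b>0,\qquad DZ=\Delta a+\frac{\theta(1-\theta)}2\Delta b+\Delta H>0 .
\end{equation*}
As $Z\to0$ at $x=0$, both $\Delta a$ and $Z$ are positive at $x_2$. So is $\frac32\theta^2\Delta c=Z-\Delta q$. Hence neither $\Delta a$ nor $\Delta c$ has a first zero.
\end{proof}

Note that the solution is not assumed to be supersonic in this proposition.

\subsection{Supersonic Collapse in the Odd Bands}

We first isolate the behaviour at infinity.

\begin{lemma}\label{L:Asymp}
Consider a solution of~\eqref{E:Auto} defined for all large $\sigma$, with $w\ge w_0$. If $\mu$ and $Q$ are positive and decay exponentially as $\sigma\to\infty$, then~\eqref{E:Asymp} holds.
\end{lemma}

\begin{proof}
We have $V\le\frac23$, $S=O(Q)$ and
\begin{equation*}
(1-S)\dot V=-(1-V-3\ga Q)V+\mu-(4-2\de)Q .
\end{equation*}
The damping coefficient $(1-V-3\ga Q)/(1-S)$ is eventually at least $\frac14$, so $V$ decays exponentially. The logarithmic derivatives of $\mu$ and $Qw^\ga$ are both $-2+O(V)$, so $\mu,Q=O(e^{-2\sigma})$. The damping coefficient differs from $1$ by an integrable function, so $V=O(e^{-\sigma})$. Since $\dot y/y=\de-V$, there are $C_1,C_2>0$ with
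\begin{equation*}
\mu=C_1e^{-2\sigma}\big(1+O(e^{-\sigma})\big),\qquad y=C_2e^{\de\sigma}\big(1+O(e^{-\sigma})\big).
\end{equation*}
The claim follows from $\rho=3w_0\mu/(4\pi w)$.
\end{proof}

\begin{theorem}\label{T:Odd}
Let $\ga\in I_N$ with $N$ odd. Then the principal solution extends to all $x>0$, with $S<1$ and $\Om>0$. It defines an analytic supersonic profile satisfying~\eqref{E:Asymp}.
\end{theorem}

\begin{proof}
On the open set $\{x>0,\ v>0,\ A>-1,\ S<1\}$, the system~\eqref{E:Lag} is a regular analytic ODE for $(a,b)$. Let $(0,X)$ be the maximal interval of existence of the principal solution in this set. By Proposition~\ref{P:Barrier} and~\eqref{E:Between}, we have $a>T_Na\ge0$ and $b>T_Nb\ge0$ on $(0,X)$. In particular $\Om>0$.

Suppose that $X<\infty$. Since $0<\frac32\theta^2A<Y/v$ and $Aq/v\le x$, equation~\eqref{E:LagAlt} gives
\begin{equation*}
D\Big(\frac Yv\Big)\le\frac1\eta+\frac\eta3x+\frac1{3\theta}\frac Yv .
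\end{equation*}
So $A$ is bounded on $[\frac X2,X)$. As $Dv=\eta Av$, so are $a$ and $b$.

To stay away from the sonic set, put $\tilde b:=b-\Delta c=T_Nb+\frac13\Delta a>0$. The pair $(a,\tilde b)$ satisfies the hypotheses of Lemma~\ref{L:Point}, the last one with equality. Hence $q(x,a,\tilde b)\le T_Nq$. By the convexity of $Y$ in $b$,
\begin{equation*}
\tfrac32\theta^2(1-S)\,\Delta c\ge Y(x,a,b)-Y(x,a,\tilde b)\ge\tfrac32\theta^2\Delta c+\Delta q=Z .
\end{equation*}
On $[\frac X2,X)$ we have $Z\ge Z(\frac X2)>0$, and $\Delta c$ is bounded. So $1-S$ is bounded below by a positive constant. The solution thus stays in a compact subset of the open set, which contradicts the maximality of $X$. Hence $X=\infty$.

Since $\dot y/y=w>w_0$, the variable $y$ ranges over all of $(0,\infty)$, and analyticity at $y=0$ was proved in Theorem~\ref{T:Local}. For large $x$ we have $v>\eta T_Na\ge Cx$ with $C>0$. Therefore $\mu=O(x^{-1})$ and $Q=O(xv^{-1-\theta/2})=O(x^{-\theta/2})$, and Lemma~\ref{L:Asymp} applies.
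\end{proof}

\subsection{Monotonicity and Sharp Bounds}

\begin{proposition}\label{P:Mono}
The profile of Theorem~\ref{T:Odd} satisfies~\eqref{E:Mono}.
\end{proposition}

\begin{proof}
Let $\sigma_0$ be the first zero of $V$, with $\sigma_0=\infty$ if there is none. By~\eqref{E:rhodot} and $\Om>0$, it suffices to show that $\dot w>0$ on $(-\infty,\sigma_0)$ and that $\sigma_0=\infty$.

\medskip\noindent\emph{Step 1: $\dot w>0$ on $(-\infty,\sigma_0)$.} Let $\mathcal N:=(1-S)\dot w=V(1-V)-\mu-QE_1$. This is positive for small $x$, because $b_1>0$. By~\eqref{E:Auto}, there is a continuous function $h$ with
\begin{equation}\label{E:Ndot}
\dot{\mathcal N}=h\mathcal N+\mathcal M,\qquad \mathcal M:=3\Om\mu-QE_1E_2 .
\end{equation}
Suppose that $\mathcal N$ has a first zero $\sigma_1<\sigma_0$. Then $\mathcal M(\sigma_1)\le0$. Eliminating $\mu$ and using~\eqref{E:E12}, we find at $\sigma_1$ that
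\begin{equation*}
\mathcal M=V\big(3\Om(1-V)-\tfrac32\theta QE_1\big).
\end{equation*}
So $E_1(\sigma_1)>0$, and then the definition of $\mathcal M$ gives $E_2(\sigma_1)>0$.

Wherever $\dot w\le0$ and $E_1,E_2>0$, the functions $Q,E_1,E_2$ have non-negative derivatives and $\Om\mu$ has a negative derivative, so $\dot{\mathcal M}<0$. Thus $\mathcal M$ is negative just after $\sigma_1$, and by~\eqref{E:Ndot} so is $\mathcal N$. As long as $\mathcal N<0$, the factors $E_1,E_2$ stay positive and $\mathcal M$ keeps decreasing. By~\eqref{E:Ndot}, $\mathcal N$ cannot return to zero. Hence $V\ge V(\sigma_1)>0$ on $(\sigma_1,\infty)$, which contradicts~\eqref{E:Asymp}.

\medskip\noindent\emph{Step 2: $Q<\frac1{12}$ when $V$ first reaches $\frac13$.} Before $\sigma_0$, the function $Qw^\ga$ is largest where $E_2=0$. This occurs at $\Om=\Om_d:=\frac\theta{3\ga-1}<\frac13$.

If $N\ge3$, then $w_0<\frac16$ and $\Om_d<\frac2{21}$. Using $S<1$ at $\Om=\Om_d$, we get at $\Om=V=\frac13$ that
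\begin{equation*}
Q<\frac{w_0+\Om_d}\ga\bigg(\frac{w_0+\Om_d}{w_0+\frac13}\bigg)^\ga\le\frac38\Big(\frac{11}{21}\Big)^{7/3}<\frac1{12},
\end{equation*}
since $(\frac{11}{21})^7<0.0109<(\frac29)^3$.

If $N=1$, then $b>b_1x$ and $v>1$, so
\begin{equation*}
Q(1+A)^\ga=\frac{2\Om}{3\theta^2}\frac{xv^{-\theta/2}}b<\frac{2\Om}{3\theta^2b_1}.
\end{equation*}
We apply this at $\Om=\Om_d$. At $\Om=\frac13$ we have $(1+A)^\ga\ge1+\frac1{\eta\theta}$. Since $\theta>\frac12$, $d_1<\frac78$ and $3\ga-1>\frac{15}4$, we obtain there
\begin{equation*}
Q<\frac{2d_1}{3(3\ga-1)}\cdot\frac\eta{(1+\frac23\eta)(1+\eta\theta)}\le\frac7{45}\cdot\frac37<\frac1{12}.
\end{equation*}

\medskip\noindent\emph{Step 3: $\sigma_0=\infty$.} In the variables $V$, $K:=\mu/V$ and $R:=Q/V$, the system~\eqref{E:Auto} becomes
\begin{equation}\label{E:Far}
\dot V=-\Lambda V,\qquad \dot K=(\Lambda-2+3V)K,\qquad \dot R=\big((1-\xi)\Lambda-2+(3\ga-1)V\big)R,
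\end{equation}
where
\begin{equation*}
\xi:=\frac{\ga V}{\de-V},\qquad \Lambda:=\frac{1-V-K+(4-2\de-3\ga V)R}{1-\xi R}.
\end{equation*}
By Step 2, $R<\frac14$ when $V=\frac13$. Consider a later point before $\sigma_0$ at which $R=\frac14$. By Step 1, $0<V<\frac13$ and $\Lambda>0$ there. We claim that $\dot R<0$.

If $\xi\ge1$, this is immediate from $3\ga-1<\frac92$. If $\xi<1$, then $\de>\frac23$ and $\ga>\frac43$ give
\begin{equation*}
(1-\xi)\Lambda\le\frac{1-\xi}{1-\frac14\xi}\Big(\frac53-2V\Big)\le\Big(1-\frac34\xi\Big)\Big(\frac53-2V\Big)\le\frac53-2V-\frac9{10}\ga V .
\end{equation*}
The last step uses $\de-V\le\frac76-V\le\frac56(\frac53-2V)$. Hence $\dot R/R\le-\frac13+(\frac{21}{10}\ga-3)V<0$, because $\ga<\frac{11}6$. This proves the claim.

It follows that $V>4Q$ from the point $V=\frac13$ up to $\sigma_0$. Since $Q$ is continuous and positive for all $\sigma$, we conclude that $\sigma_0=\infty$.
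\end{proof}

\subsection{Non-Existence in the Even Bands}

Along any profile, $x$ increases with $y$ and ranges over an interval $(0,X)$. The equations~\eqref{E:Lag} and~\eqref{E:LagAlt} hold on all of it, including at sonic points. By~\eqref{E:xy}, $X=\infty$ whenever $v$ is bounded.

\begin{lemma}\label{L:Trap}
No profile contains a point at which
\begin{equation}\label{E:Trap}
Y<0,\qquad Y+\tfrac32\theta a<0,\qquad v\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Start from such a point, and let $F:=(Y+\frac32\theta a)/v$. As long as $Y\le0$, we have $\frac32\theta^2A<Y/v\le0$. So $v$ decreases, and $D(a/v)=A/v\le\frac13A$. By~\eqref{E:LagAlt},
\begin{equation}\label{E:TrapIneq}
D\Big(\frac Yv\Big)<\frac av+\frac\theta2A,\qquad DF<\frac av+\theta A<\frac2{3\theta}F .
\end{equation}
In particular, $F$ stays negative. At a first zero of $Y$ we would then have $a<0$, and hence $D(Y/v)<0$, which is impossible. So $Y<0$ from the starting point on. Consequently $v$ is bounded, $X=\infty$, and $F\to-\infty$.

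Since $A>-1$, we have $Y/v>-\frac32\theta^2$, and therefore $a/v\to-\infty$. The first inequality of~\eqref{E:TrapIneq} now forces $Y/v\to-\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Even}
Let $\ga\in I_N$ with $N\ge0$ even. Then no profile agrees with the principal solution near $y=0$.
\end{theorem}

\begin{proof}
We show that such a profile would contain a point satisfying~\eqref{E:Trap}. If $N=0$, then $a_1<0$. As $x\to0$ we have $a\sim a_1x$ and, by~\eqref{E:Lag}, $Y\sim\big((1+\frac\theta2)a_1-\frac23\eta\big)x$. So~\eqref{E:Trap} holds for small $x$.

Let $N\ge2$. Condition~\eqref{E:Side} holds strictly for small $x$, because $b_1>0$. For as long as it holds, Proposition~\ref{P:Barrier} and Lemma~\ref{L:Env} give
\begin{equation*}
a<T_Na\le a_*\le\min\{a_1x,\tfrac25\},\qquad v\le\tfrac85 .
\end{equation*}
If it held on all of $(0,X)$, then $X=\infty$ and $0<v<1+\eta T_Na\to-\infty$, which is absurd. So there is a first point at which~\eqref{E:Side} is an equality. Since $\theta<\frac12$, we have $d_1>\frac78$ and $a_1<\frac{16}7$. At that point, therefore,
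\begin{equation*}
Y\le-\tfrac73\big(\tfrac58\big)^{1/4}x<-2x,\qquad \tfrac32\theta a<\tfrac{12}7x ,
\end{equation*}
and~\eqref{E:Trap} holds.
\end{proof}

\subsection{Profiles Close to Dust}

\begin{proposition}\label{P:Dust}
Let $\ga>\frac43$, and let $\zeta_0>0$ be sufficiently small. For all sufficiently small $\varepsilon>0$, the orbit of~\eqref{E:Auto} through the point $(x,\zeta)=(\varepsilon,\zeta_0)$ of $\mathcal W$ exists for all $\sigma\in\mathbb R$. It satisfies $w,\mu,Q>0$, $S<1$ and~\eqref{E:Asymp}. If $1/\theta\notin\mathbb Z$, it also satisfies~\eqref{E:Mono}.
\end{proposition}

\begin{proof}
The system~\eqref{E:Auto} has the pressureless solution
\begin{equation*}
V=\frac2{3(1+e^\sigma)},\qquad \mu=\frac12V^2,\qquad Q=0 .
\end{equation*}
It leaves $P_0$ with $x=0$ and $a>0$, so it passes through the point $(0,\zeta_0)$ of $\mathcal W$. In the variables of~\eqref{E:Far}, it converges to $(V,K,R)=(0,0,0)$. The vector field~\eqref{E:Far} is analytic near this point, and its linear part is minus the identity. So the point is an exponentially stable equilibrium. On the closure of the forward orbit of $(0,\zeta_0)$ we have $S=0$, $V<\frac23$ and $\Lambda=1-\frac32V>0$.

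By continuous dependence and stability, for small $\varepsilon$ the forward orbit of $(\varepsilon,\zeta_0)$ stays uniformly close to this one and converges exponentially to the same equilibrium. Along it, $S<1$, $V<\frac23$ and $\Lambda>0$. The functions $V,K,R$ remain positive by~\eqref{E:Far}, so $\dot w=\Lambda V>0$ and Lemma~\ref{L:Asymp} applies. By the normal form in Theorem~\ref{T:Local}, the backward orbit stays in a small neighbourhood of $P_0$, where $w,\mu>0$ and $S<1$. It has $Q>0$ because $x>0$.

Now let $1/\theta\notin\mathbb Z$. Since $\Om=\dot v/(3v)$, we have on $\mathcal W$
\begin{equation*}
\dot w=\frac\eta3\big(\theta^2a_1x+\zeta\big)+O(x^2+\zeta^2).
\end{equation*}
The backward orbit is $x=\varepsilon(\zeta/\zeta_0)^\theta$ with $0<\zeta\le\zeta_0$. If $\theta<1$, then $a_1>0$. If $\theta>1$, then $x\le\varepsilon\zeta/\zeta_0$. In either case $\dot w>0$ on the backward orbit, once $\zeta_0$ and then $\varepsilon$ are chosen small. Thus $w$ increases from $w_0$ to $\de$, and~\eqref{E:rhodot} gives $\rho'<0$.
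\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemma~\ref{L:Auto}, the orbit of any profile lies in $\mathcal W\cap\{x>0\}$ for small $y$. Part (iv) therefore follows from Theorem~\ref{T:Local}(b).

Let $\ga\in I_N$. If $\ell\notin2\mathbb Z$, Theorem~\ref{T:Local}(a) shows that, after a scaling, every smooth profile agrees with the principal solution near $y=0$. Part (ii) now follows from Theorem~\ref{T:Even}. The existence statement in (i), with~\eqref{E:Mono} and~\eqref{E:Asymp}, is Theorem~\ref{T:Odd} together with Proposition~\ref{P:Mono}. This profile has no sonic point in $y>0$, so local uniqueness extends to global uniqueness by the uniqueness theorem for ODEs.

If $\ell\in2\mathbb Z$, the orbits of Proposition~\ref{P:Dust} give analytic profiles, by Theorem~\ref{T:Local}(a). Different values of $\varepsilon$ give different orbits, while scaling leaves the orbit unchanged. This proves (iii).
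\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Informal} and~\ref{T:Ck}]
There is an even $n\ge4$ with $\ell=\frac{3(n-2)}{2(3\ga-4)}\in2\mathbb Z$ if and only if $\ga$ is rational. So Theorem~\ref{T:Informal} follows from Lemma~\ref{L:Auto} and Theorem~\ref{T:Main}. Theorem~\ref{T:Ck} follows from Proposition~\ref{P:Dust} and the last assertion of Theorem~\ref{T:Local}.
\end{proof}

\end{document}
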